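\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\hspace{5pt}}

\begin{document}

\title{Half-circles and the Euclidean distortion of the lamplighter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Austin, Naor and
Valette~\cite{ANV} that $C_2\wr C_n$ has Euclidean distortion
$\mathrm{O}(\sqrt{\log n})$. The embedding records the lamps on each
half of the circle, weighted by the square root of the distance from
that half to the lamplighter. Its expansion and its contraction are
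controlled by the same fact: at most two half-circles lie at a given
positive distance from a given point. The proof is self-contained, and
needs no representation theory, isoperimetry or decomposition into
scales.
\end{abstract}

\section{Introduction}

A map $f$ from a metric space $(X,\rho)$ to a normed space has
\textbf{distortion} at most $D$ if, after rescaling, it satisfies
\[\rho(u,v)\le \|f(u)-f(v)\|\le D\rho(u,v)\qquad (u,v\in X).\]
The infimum of such $D$ over all maps into $L_p$ is denoted by
$c_p(X)$, and $c_2(X)$ is called the \textbf{Euclidean distortion}
of $X$.

Fix $n\ge 2$ and let $C_n=\mathbb{Z}/n\mathbb{Z}$. The \textbf{cyclic
lamplighter group} $G=C_2\wr C_n$ consists of the pairs $(x,j)$ with
$x\subseteq C_n$ and $j\in C_n$, multiplied by the rule\footnote{The
convention of~\cite{ANV} shifts $y$ in the opposite direction. The map
$(x,j)\mapsto(-x,j)$ is an isomorphism between the two versions that
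fixes both generators, and so is an isometry.}
\[(x,j)\cdot(y,k)=\big(x\triangle(y+j),\,j+k\big).\]
We give it the left-invariant word metric $\rho$ defined by the
generators $(\{0\},0)$ and $(\emptyset,1)$.

Lee, Naor and Peres~\cite{LNP} proved that $c_2(G)\gtrsim\sqrt{\log
n}$. The matching upper bound is due to Austin, Naor and
Valette~\cite{ANV}, who assembled an embedding from the irreducible
representations of $G$. Tessera~\cite{Tes} then found a shorter proof,
which sums one cocycle for each dyadic scale. Its inputs are his
estimate~\cite{TesIso} for the isoperimetric profile in balls of
$C_2\wr\mathbb{Z}$ and the monotonicity of that profile under
quotients. A third route is provided by Ostrovskii and
Randrianantoanina~\cite{OR}, who embed $G$ into a product of six trees,
to which one can apply Bourgain's embedding of trees~\cite{Bou}. Our
purpose is to prove the upper bound by a direct count, which also
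supplies an explicit constant.

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a map $F$ from $G$ to a Hilbert space
$\calH$ such that
\[\rho\big((x,j),(y,k)\big)\le\|F(x,j)-F(y,k)\|\le
32\sqrt{1+\log n}\cdot\rho\big((x,j),(y,k)\big)\]
whenever $(x,j),(y,k)\in G$.
\end{thm}

The embedding combines two known ingredients. The first is the
square-root weight, which comes from~\cite{ANV} and, for trees,
from~\cite{Bou}. The second is a system of coordinates indexed by an
arc and a configuration of lamps on it. Naor and
Peres~\cite[Section~4]{NP} used such coordinates, with arcs of all
lengths, to embed $G$ into $L_1$. With half-circles only, they are
essentially the walls of de Cornulier, Stalder and Valette~\cite{CSV},
in whose paper one also finds the device of treating the lamplighter's
destination as one more lamp to be visited.

What we add is the observation that, once these ingredients are
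combined, the weights need no analysis beyond the fact that each
nonzero one occurs at most twice. The upper bound is then a harmonic
sum, and the lower bound is the statement that the first $r$ terms of
$1+1+2+2+3+3+\cdots$ add up to at least $r^2/4$. Section~\ref{sec:emb}
contains the whole proof and uses no outside results. In
Section~\ref{sec:disc} we compare our map with that of~\cite{ANV} and
adapt it to $L_p$.

\head{Remark on notation} We write $d$ for the graph metric on the
cycle $C_n$, and $d(j,I)=\min_{i\in I}d(j,i)$. The symbols $\lesssim$
and $\gtrsim$ hide absolute constants, and logarithms are natural.\fin

\section{The embedding}\label{sec:emb}

\subsection{The lamplighter group and half-circles}

Think of $x$ as the set of lit lamps and of $j$ as the position of the
lamplighter. Right multiplication by a generator or its inverse is
either a \textbf{switch} $(x,j)\mapsto(x\triangle\{j\},j)$ or a
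\textbf{step} $(x,j)\mapsto(x,j\pm1)$. Thus $\rho$ is the least number
of switches and steps leading from one element to another.

Put $h=\lfloor n/2\rfloor$. The \textbf{half-circles} are the $n$ arcs
$I_a=\{a,a+1,\ldots,a+h-1\}$, $a\in C_n$, and we denote their family by
$\calI$.

\begin{lem}\label{lem:half}
Let $j,m\in C_n$ and let $t\ge1$ be an integer.
\begin{itemize}
\item[(a)] At least $d(j,m)$ half-circles contain $m$ but not $j$.
\item[(b)] At most two half-circles $I$ satisfy $d(j,I)=t$.
\end{itemize}
\end{lem}

\head{Proof} (a) After a rotation and a reflection we may take $j=0$
and $0\le m\le h$. Then $I_1,\ldots,I_m$ contain $m$ but not $0$.
(b) Such an arc either begins at $j+t$ or ends at $j-t$. \qed

\subsection{The embedding itself}

Let $\calH$ have an orthonormal basis consisting of a vector $e_0$ and
vectors $e_{I,A}$, one for each $I\in\calI$ and $A\subseteq I$. Define
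\begin{equation}\label{eq:f}
f(x,j)=(-1)^{|x|}e_0+\sum_{I\in\calI}\sqrt{d(j,I)}\;e_{I,\,x\cap I}.
\end{equation}

\head{Proof of Theorem~\ref{thm:main}} We show that $F=16f$ has the
required properties.

\head{Step 1: upper bound} By the triangle inequality, it is enough to
show that a switch or a step moves $f$ by at most $2\sqrt{1+\log n}$.

A switch at $j$ alters $x\cap I$ only when $j\in I$, and then
$d(j,I)=0$. So it affects only the first term of~\eqref{eq:f}, and
moves $f$ by $2$.

A step between $j$ and $j+1$ affects only the weights. If $d(j,I)$ and
$d(j+1,I)$ differ, then they are $t$ and $t-1$, in some order, for some
$1\le t\le n$. By Lemma~\ref{lem:half}(b), applied at $j$ and at $j+1$,
each $t$ arises from at most four half-circles. Hence
\[\|f(x,j+1)-f(x,j)\|^2\le4\sum_{t=1}^n\big(\sqrt t-\sqrt{t-1}\big)^2
\le4\sum_{t=1}^n\frac1t\le4(1+\log n).\]

\head{Step 2: lower bound} Let $(x,j)\ne(y,k)$. Choose a point $m$ of
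$(x\triangle y)\cup\{k\}$ as far as possible from $j$, and put
$r=d(j,m)$. If $r=0$, the two elements differ by a single switch and
their images under $f$ are at distance $2$. So assume that $r\ge1$.
The lamplighter can walk from $j$ back to $j-r$, forward to $j+r$ and
back to $k$, correcting the lamps of $x\triangle y$ on the way. This
takes at most $5r$ steps and $2r+1$ switches, so
\begin{equation}\label{eq:word}
\rho\big((x,j),(y,k)\big)\le8r.
\end{equation}

If a half-circle $I$ contains $m$, then either $y\cap I\ne x\cap I$ or
$d(k,I)=0$. The coefficient of $e_{I,\,x\cap I}$ is therefore $0$ in
$f(y,k)$, while in $f(x,j)$ it is $\sqrt{d(j,I)}$. By
Lemma~\ref{lem:half}, at least $r$ of the integers $d(j,I)$ with $I\ni
m$ are positive, and no positive value occurs more than twice. The
$i^{\mathrm{th}}$ smallest of the positive ones is thus at least $i/2$,
and
\begin{equation}\label{eq:lower}
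\|f(x,j)-f(y,k)\|^2\ge\sum_{I\ni m}d(j,I)\ge\sum_{i=1}^r\frac i2
\ge\frac{r^2}{4}.
\end{equation}
Together, \eqref{eq:word} and~\eqref{eq:lower} give
$\rho\big((x,j),(y,k)\big)\le16\|f(x,j)-f(y,k)\|$. \qed

\section{Discussion and further questions}\label{sec:disc}

\subsection{Comparison with the original embedding}

The map~\eqref{eq:f} is a close relative of the one in~\cite{ANV},
written in a different basis. For a fixed arc $I$, the normalized Walsh
vectors
\[2^{-|I|/2}\big((-1)^{|A\cap B|}\big)_{B\subseteq I},\qquad
A\subseteq I,\]
are orthonormal, and in~\cite{ANV} they play the part of our $e_{I,A}$.
That construction uses arcs of length $\lfloor n/3\rfloor$, carries a
further index running round the circle, and gives a small positive
weight to the arcs that contain the lamplighter. Its lower bound is
proved by splitting the squared distance into two sums. The sum for the
lamplighter's motion is estimated separately for short and long
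displacements, and the sum for the lamps by a parity count.

In~\eqref{eq:f} the arcs that contain the lamplighter have weight zero,
at the price of the single coordinate $e_0$. As a result the lower
bound never compares two nonzero coefficients, and the one
line~\eqref{eq:lower} replaces all of those estimates.

\head{Remark} The equivariance of the original embedding is retained.
The formulae
\[\beta(z,\ell)e_0=(-1)^{|z|}e_0,\qquad
\beta(z,\ell)e_{I,A}=e_{I+\ell,\;(z\triangle(A+\ell))\cap(I+\ell)}\]
define a unitary representation $\beta$ of $G$ on $\calH$, and
$f(x,j)=\beta(x,j)f(\emptyset,0)$.\fin

\subsection{Other exponents, and a question}

Changing the exponent in the weight recovers two more known results.
The case $p=1$ below is the theorem of Naor and Peres~\cite{NP} that
$c_1(G)$ is bounded, and for $p\ge2$ we obtain Tessera's upper
bound~\cite{Tes} on $c_p(G)$.

\begin{prop}
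For $1\le p<\infty$ we have
$c_p(G)\lesssim1+\big(1-\frac1p\big)(\log n)^{1/p}$.
\end{prop}

\head{Proof} Put $\theta=1-1/p$, regard $e_0$ and the $e_{I,A}$ as
coordinate vectors of $\ell_p$, and let
\[f_p(x,j)=(-1)^{|x|}e_0+\sum_{I\in\calI,\ j\notin I}
d(j,I)^{\theta}\,e_{I,\,x\cap I}.\]
A switch again moves $f_p$ by $2$. For $t\ge2$ the mean value theorem
gives $(t^\theta-(t-1)^\theta)^p\le\theta^p/(t-1)$, so the count in
Step~1 yields
\[\|f_p(x,j+1)-f_p(x,j)\|_p^p\le4+4\theta^p(1+\log n).\]
Step~2 is unchanged, except that~\eqref{eq:lower} becomes
\[\|f_p(x,j)-f_p(y,k)\|_p^p\ge\sum_{i=1}^r\Big(\frac i2\Big)^{p-1}
\ge\frac{r^p}{p\,2^{p-1}}\ge\Big(\frac r4\Big)^p.\]
The result follows on taking $p^{\mathrm{th}}$ roots. \qed

\medskip

We have made no attempt to optimize constants. Theorem~\ref{thm:main}
and the lower bound of~\cite{LNP} confine $c_2(G)/\sqrt{\log n}$ to a
compact subinterval of $(0,\infty)$, but they do not answer the
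following.

\begin{ques}
Does $c_2(C_2\wr C_n)/\sqrt{\log n}$ converge as $n\to\infty$, and if
so, to what limit?
\end{ques}

\begin{thebibliography}{9}

\bibitem{ANV}
T.~Austin, A.~Naor and A.~Valette.
The Euclidean distortion of the lamplighter group.
\emph{Discrete Comput. Geom.}, 44:55--74, 2010. arXiv:0705.4662.

\bibitem{Bou}
J.~Bourgain.
The metrical interpretation of superreflexivity in Banach spaces.
\emph{Israel J. Math.}, 56:222--230, 1986.

\bibitem{CSV}
Y.~de~Cornulier, Y.~Stalder and A.~Valette.
Proper actions of lamplighter groups associated with free groups.
\emph{C. R. Math. Acad. Sci. Paris}, 346:173--176, 2008.
arXiv:0707.2039.

\bibitem{LNP}
J.~R. Lee, A.~Naor and Y.~Peres.
Trees and Markov convexity.
\emph{Geom. Funct. Anal.}, 18:1609--1659, 2009.

\bibitem{NP}
A.~Naor and Y.~Peres.
Embeddings of discrete groups and the speed of random walks.
\emph{Int. Math. Res. Not.}, 2008. arXiv:0708.0853.

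\bibitem{OR}
M.~I. Ostrovskii and B.~Randrianantoanina.
A characterization of superreflexivity through embeddings of
lamplighter groups.
\emph{Proc. Amer. Math. Soc.}, 147:4745--4755, 2019. arXiv:1807.06692.

\bibitem{TesIso}
R.~Tessera.
Asymptotic isoperimetry on groups and uniform embeddings into Banach
spaces.
\emph{Comment. Math. Helv.}, 86:499--535, 2011. arXiv:math/0603138.

\bibitem{Tes}
R.~Tessera.
On the $L^p$-distortion of finite quotients of amenable groups.
\emph{Positivity}, 16:633--640, 2012. arXiv:0706.3971.

\end{thebibliography}

\end{document}
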